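\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed]{algorithm2e}
\usepackage[margin=1.2in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\logdel}{\log\tfrac{1}{\delta}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Cost}{\mathcal{C}}
\newcommand{\gmin}{\gamma_{\min}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CBAI}{\textsc{CBAI}}

\title{The Sample Complexity of Best Arm Identification\\ for Contaminated Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the sample complexity of finding the arm with highest median when each observation is replaced, with probability $\eps$, by an arbitrary value. The upper and lower bounds of Altschuler, Brunel, and Malek for this problem differ by a factor logarithmic in the number $k$ of arms and in the gaps. We show that the answer depends on whether the adversary can see the future. Against oblivious adversaries, and even against adversaries who react to the past, one algorithm uses $O(H(\logdel+\Ent)+g^{-2}\log\log\frac1g)$ pulls. Here $H$ is the sum of the inverse squared effective gaps, $\Ent$ is their gap entropy, and $g$ is the smallest of them. Against prescient and malicious adversaries, the complexity is $\Theta(H(\logdel+\Ent)+g^{-2}\log k)$: the factor $\log k$ is unavoidable, but it is paid only once. We prove matching lower bounds, and we remove the factor $\log k$ from approximate identification for all of these adversaries. Our algorithms only compare samples, and they apply to arbitrary distributions.
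\end{abstract}

\tableofcontents

\section{Introduction}
Suppose that Robin must choose among several hundred suppliers of a machine part, and wants the one whose parts have the longest median lifetime. Robin orders laboratory tests one at a time, but a small fraction of the reports are false. Perhaps the technicians are careless. Or perhaps the reports pass through the hands of someone who already knows how every test will turn out, and who would like a particular supplier to win. How many tests does Robin need, and does it matter who is falsifying them?

This is the \emph{Contaminated Best Arm Identification} (\CBAI) problem of \citet{ABM}. Contamination blurs the median of each of the $k$ arms into an interval. The difficulty of arm $i$ is measured by its \emph{effective gap} $\tilde\Delta_i$, the distance from its interval to that of the best arm $i^*$. Under a regularity assumption, they bounded the number of pulls needed for confidence $1-\delta$ by
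\begin{equation}\label{eq:old}
O\Big(\sum_{i\ne i^*}\tilde\Delta_i^{-2}\log\frac{k}{\delta\tilde\Delta_i}\Big)
\qquad\text{and}\qquad
\Omega\Big(\sum_{i\ne i^*}\tilde\Delta_i^{-2}\logdel\Big),
\end{equation}
for each of three adversaries, called oblivious, prescient, and malicious. They asked how to close this gap, and suggested adapting the lil'UCB algorithm of \citet{JMNB}.

The obstacle is that an adversary can make any inferior arm look worse, at moments of its choosing. In the classical problem, a learner who is unlucky with the best arm is protected by the other good arms, which keep the contest open. Here that protection is gone.

\subsection{Our Contributions}
In this subsection we treat the regularity parameters as constants. Let $H=\sum_{i\neq i^*}\tilde\Delta_i^{-2}$ and $g=\min_{i\ne i^*}\tilde\Delta_i$. Group the gaps by powers of two, let $\Ent$ be the entropy of the groups' shares of $H$, and put $\Phi=H(\logdel+\Ent)$. Our results have three parts:
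\begin{enumerate}
\item[(i)] an optimal algorithm against adversaries who cannot see the future,
\item[(ii)] algorithms against adversaries who can, and
\item[(iii)] matching lower bounds, which separate the two cases.
\end{enumerate}

\textbf{Contribution (i).} Against oblivious adversaries, and more generally against \emph{online} adversaries who adapt to the past and present, one algorithm uses
\[
O\big(\Phi+g^{-2}\log\log\tfrac1g\big)
\]
pulls, in expectation and with high probability (Theorem~\ref{thm:online}). This is also the optimal bound for uncontaminated Gaussian arms. The algorithm needs no regularity assumption and does not know $\eps$. Its main idea is to examine the arms one at a time, and to learn from the earlier arms how to divide the error probability of the next one among the scales.

\textbf{Contribution (ii).} Against prescient and malicious adversaries, we give an algorithm for each division of the error probability that is fixed in advance (Theorem~\ref{thm:prescient}). The best division for an instance gives $O(\Phi+g^{-2}\log k)$ pulls, and one fixed division gives
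\[
O\Big(\sum_{i\ne i^*}\tilde\Delta_i^{-2}\Big(\logdel+\log\log\frac1{\tilde\Delta_i}\Big)+g^{-2}\log k\Big)
\]
on every instance. We also find an arm with effective gap at most $\alpha$ using the optimal $O(k\alpha^{-2}\logdel)$ pulls (Theorem~\ref{thm:pac}). The previous bound was $O(k\alpha^{-2}\log\frac k\delta)$.

\textbf{Contribution (iii).} For every vector of sufficiently small gaps, there is an instance whose complexity is $\Theta(\Phi)$ against oblivious adversaries and $\Theta(\Phi+g^{-2}\log k)$ against prescient or malicious ones (Corollary~\ref{cor:tight}). Thus prescience is strictly harder, and the lil'UCB bound is unattainable against it. When the adversary knows the outcome of each arm's $t$-th pull, we show further that every algorithm must in effect fix its division in advance. The algorithms in (ii) then describe everything that is achievable, up to constants. For the other natural way of indexing the adversary's knowledge, we leave open whether a single algorithm can learn the division.

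\subsection{Previous Work}
For uncontaminated arms, the lower bound $H\logdel$ is due to \citet{MT}. \citet{KKS} and \citet{JMNB} matched it up to an iterated logarithm for each arm, and \citet{Farrell} showed that one such factor is necessary. \citet{CL16} conjectured that gap entropy gives the exact answer, and \citet{CLQ} came close to proving this. The conjecture was recently settled by \citet{AKL} and by \citet{YZZ}. Their correctness proofs use the fact that many near-optimal i.i.d.\ arms are unlikely to be underestimated together, whereas a contaminating adversary can cause this at will. Theorem~\ref{thm:online} uses a different argument, and for $\eps=0$ it includes their upper bound for Gaussian arms.

For contaminated arms, \citet{MTCD} studied means and obtained the optimal order as $\delta\to0$. Their bound for fixed $\delta$ retains the logarithm in \eqref{eq:old}. For uncontaminated quantiles, \citet{NKSS} and \citet{HR} gave algorithms based on order statistics, which also pay $\log k$ for every arm. We know of no earlier improvement of \eqref{eq:old} at fixed confidence.

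We borrow several ideas. Halving the set of arms is from \citet{EMM}. Making an error allowance proportional to its share of a budget is from \citet{CLQ}, and separating exploration from verification is from \citet{Karnin}. Pulling the arms with the highest upper bounds, and charging $\log k$ only to the leader, follows LUCB and LUCB++ \citep{KTAS,SJR}. Interleaving copies of an algorithm to control its expected cost is from \citet{CL15}. Our lower bounds lift classical instances to contaminated ones, as \citet{ABM} do. The proof of Theorem~\ref{thm:lb}(a) is the argument of \citet{AKL} and \citet{YZZ}, transferred to our instances. The proof of part (c) builds on the stopping-event arguments of \citet{CL15} and \citet{CLQ}.

\subsection{Notation}
Throughout, $k\ge2$, $\delta\in(0,\frac1{10}]$, and $\log_+x=\max(\log x,0)$. The letter $C$ denotes absolute constants, and the constants in $O$, $\Omega$, and $\Theta$ are absolute. The left and right quantiles of $F$ are $Q_{L,F}(p)=\inf\{x:F(x)\ge p\}$ and $Q_{R,F}(p)=\inf\{x:F(x)>p\}$. For a sample of size $n$ and $a\in(0,\half]$, we write $\hat Q^+_a$ for its $\lceil(\half+a)n\rceil$-th smallest value and $\hat Q^-_a$ for its $\lceil(\half+a)n\rceil$-th largest. For $a>\half$, we set $\hat Q^\pm_a=\pm\infty$.

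The \emph{scale} $r(x)$ of $x\in(0,1)$ is the integer with $2^{-r(x)}\le x<2^{1-r(x)}$. \emph{Weights} are a non-negative sequence $w=(w_r)_{r\ge1}$ with $0<\sum_r w_r\le1$. For a vector $x$ with entries in $(0,1)$, let $H(x)=\sum_ix_i^{-2}$, let $p_r$ be the fraction of $H(x)$ that comes from entries of scale $r$, and let $\Ent(x)=\sum_rp_r\log\frac1{p_r}$. Define
\[
\Cost_w(x)=\sum_ix_i^{-2}\log\frac1{\delta w_{r(x_i)}},\qquad
\Phi(x)=\min_w\Cost_w(x)=H(x)\big(\logdel+\Ent(x)\big).
\]
The last equality is Gibbs' inequality. Averaging $w$ with the sequence $1/(2r^2)$ makes it positive and at most doubles $\Cost_w$. Given $w$, we put
\[
\hat w_r=\tfrac13\sum_s2^{-|r-s|}w_s,\qquad \ell_r=\log\frac1{\delta\hat w_r}.
\]
Note that $\sum_r\hat w_r\le1$.

\subsection{Outline}
Section~\ref{sec:setup} defines the adversaries and a distribution-free version of the effective gap. Section~\ref{sec:alg} presents the algorithms. Section~\ref{sec:median} translates their guarantees to the setting of \citet{ABM} and states the lower bounds. Section~\ref{sec:conclusion} lists open problems. The longer proofs are in the appendices.

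\section{Formal Setup}\label{sec:setup}
The arms have arbitrary distributions $F_1,\dots,F_k$ on $\mathbb R$, and $\eps\in[0,\half)$. A potential pull of arm $i$ is a triple $(Y,D,Z)$ with $Y\sim F_i$ and $D\sim\mathrm{Ber}(\eps)$. The learner sees $Y$ if $D=0$ and $Z$ if $D=1$. The contamination is \emph{uncoupled} if $Y$ and $D$ are independent, and \emph{coupled} if their joint law is unrestricted. The learner pulls one arm per round, may toss fresh coins, and outputs an arm $\hat I$ after $T$ pulls. It is \emph{$\delta$-correct} on a class of instances if, on each of them, it stops almost surely and outputs the arm with highest median with probability at least $1-\delta$.

\subsection{Power of the Adversary}
\begin{itemize}
\item \textbf{Online adversary.} After the learner chooses an arm, $(Y,D)$ is drawn with the prescribed marginals conditionally on the whole past, in coupled or uncoupled fashion. The adversary then chooses $Z$, knowing the past and $(Y,D)$. The \emph{oblivious} adversary is the uncoupled special case in which different rounds are independent.
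\item \textbf{Prescient adversary.} A table $(Y_{i,t},D_{i,t},Z_{i,t})_{i\in[k],t\ge1}$ is drawn in advance, independently of the learner's coins. Within each row $i$, the pairs $(Y_{i,t},D_{i,t})$ are independent and uncoupled. The values $Z_{i,t}$ may depend on the whole table, and different rows may be dependent.
\item \textbf{Malicious adversary.} This is the prescient adversary with coupled pairs.
\end{itemize}
A table can be read in two ways. Under \emph{clock indexing}, pulling arm $i$ in round $t$ reveals entry $(i,t)$. Under \emph{pull indexing}, the $t$-th pull of arm $i$ reveals it. \citet{ABM} define the former, and their analysis follows the successive pulls of each arm as in the latter. The distinction matters, because an adversary who knows the future can try to steer the pulls of an arm toward misleading rounds. We treat both.

\subsection{Partial Identifiability and Margins}
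If $Y$ lies in a set with probability $q$, then $D=0$ and $Y$ lies in that set with probability at least $\pi(q)$. Here $\pi(q)=(1-\eps)q$ in the uncoupled case and $\pi(q)=q-\eps$ in the coupled case. Put $\eps'=\frac{\eps}{2(1-\eps)}$ and $\eps'=\eps$, respectively. Then
\begin{equation}\label{eq:pi}
\pi(\half+\eps'+u)\ge\half+\tfrac u2\qquad(u\ge0).
\end{equation}

\begin{definition}
A vector $\gamma\in(0,\half]^k$ is a \emph{margin vector} of the instance if there are an arm $i^*$ and a threshold $\theta\in\mathbb R$ such that, with $Y_i\sim F_i$,
\[
\pi\big(\Prob(Y_{i^*}\ge\theta)\big)\ge\half+\gamma_{i^*},\qquad
\pi\big(\Prob(Y_i<\theta)\big)\ge\half+\gamma_i\quad(i\ne i^*).
\]
\end{definition}
Arm $i^*$ then has the highest median. The existence of a margin vector is the distribution-free form of the assumption that all effective gaps are positive. The learner knows neither $\theta$ nor $\gamma$, so our bounds hold for every margin vector of the instance. We write $r_i=r(\gamma_i)$ and $\gmin=\min_i\gamma_i$.

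Call a pull \emph{faithful} if $D=0$ and $Y$ is on the side of $\theta$ specified for its arm in the definition. A pull of arm $i$ is faithful with probability at least $\half+\gamma_i$.

\begin{lemma}\label{lem:tails}
Consider $n$ pulls of arm $i$, each faithful with conditional probability at least $\half+\gamma_i$ given which earlier ones were faithful.
\begin{enumerate}
\item[(a)] The event $\{\hat Q_a^+<\theta\}$ for $i=i^*$, and the event $\{\hat Q^-_a\ge\theta\}$ for $i\ne i^*$, have probability at most $e^{-2na^2}$.
\item[(b)] If $a\le\gamma_i/2$, then the event $\{\hat Q_a^-<\theta\}$ for $i=i^*$, and the event $\{\hat Q^+_a\ge\theta\}$ for $i\ne i^*$, have probability at most $e^{-n\gamma_i^2/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fraction of faithful pulls is at most $\half-a$ on the events in (a), and at most $\half+\gamma_i/2$ on the events in (b). Apply the Azuma--Hoeffding inequality.
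\end{proof}

\section{Algorithms for Arbitrary Distributions}\label{sec:alg}
A \emph{frame} on a set $S$ of arms consists of $|S|$ consecutive rounds in which each arm of $S$ is pulled once, in a fresh uniformly random order. Ties between arms are always broken by label.

\subsection{Simple Algorithm}
\citet{ABM} observed that Median Elimination breaks down under contamination, because effective gaps do not add up along a chain of arms. Algorithm~\ref{alg:pac} avoids chains. It keeps a random survivor of every halving step, together with the score that this survivor had at the time.

\begin{algorithm}[ht]
$S_1\leftarrow[k]$\;
\For{$s=1,\dots,\lceil\log_2k\rceil$}{
Play $n_s=\lceil8\beta^{-2}\log(4^{s+1}/\delta)\rceil$ frames on $S_s$, and let $\hat m_{i,s}$ be the empirical median of arm $i$ in these frames\;
$S_{s+1}\leftarrow$ the $\lceil|S_s|/2\rceil$ arms of $S_s$ with largest $\hat m_{i,s}$\;
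}
For each $s$, draw $J_s$ uniformly from $S_{s+1}$\;
Output $J_s$ for an $s$ that maximizes $\hat m_{J_s,s}$\;
\caption{Approximate identification at accuracy $\beta$.}\label{alg:pac}
\end{algorithm}

\begin{theorem}\label{thm:pac}
Let $0<\beta<\half-\eps'$, and put $q_i^-=Q_{L,F_i}(\half-\eps'-\beta)$ and $q_i^+=Q_{R,F_i}(\half+\eps'+\beta)$. Against each of the adversaries, Algorithm~\ref{alg:pac} uses $O(k\beta^{-2}\logdel)$ pulls, and with probability at least $1-\delta$ its output satisfies $q^+_{\hat I}\ge\max_iq_i^-$.
\end{theorem}
\begin{proof}
The cost is $\sum_s\lceil k2^{1-s}\rceil n_s=O(k\beta^{-2}\logdel)$. Call arm $i$ \emph{inflated} in step $s$ if $i\in S_s$ and $\hat m_{i,s}>q_i^+$, and \emph{deflated} if $i\in S_s$ and $\hat m_{i,s}<q_i^-$. We claim that each event has probability at most $\eta_s:=2e^{-n_s\beta^2/8}\le\delta4^{-s}/2$.

By \eqref{eq:pi}, a pull has $D=0$ and $Y\le q_i^+$ with probability at least $\half+\beta/2$, while at most half of the pulls of an inflated arm do. For online adversaries the claim follows from the Azuma--Hoeffding inequality. Under pull indexing it follows from Hoeffding's inequality, because the entries used in step $s$ form a fixed block of row $i$. Under clock indexing, step $s$ occupies a fixed window of at least $n_s$ rounds. Apply Hoeffding's inequality with deviation $\beta/4$ to row $i$ in this window. Then apply it again with deviation $\beta/4$, conditionally on the table, to the random positions of arm $i$ in the frames. Deflation is symmetric.

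Let $i^\circ$ maximize $q_i^-$, and suppose it is never deflated. In the step $s$ that discards it, or in the last step if none does, $\hat m_{J_s,s}\ge q^-_{i^\circ}$. So the output also has score at least $q^-_{i^\circ}$, and it is acceptable unless some $J_s$ is inflated in step $s$. That has probability at most $k\eta_s/|S_{s+1}|\le2^s\eta_s$. Finally, $\sum_s(1+2^s)\eta_s\le\delta$.
\end{proof}

\subsection{Instance-adaptive Algorithm for Online Adversaries}
The basic tool is a \emph{ledger} with a budget of $N$ pulls, which receives requests to test an arm at a scale $r\ge1$. The $m$-th request that it receives at scale $r$, counted over all arms, has \emph{size}
\[
n=\Big\lceil4^r\Big(\logdel+\log_+\frac N{m4^r}\Big)\Big\rceil .
\]
If $n$ more pulls would exceed the budget, the request is refused and the ledger closes. Otherwise the arm is pulled $n$ times, and the test returns $\hat Q^+_{2^{-r}}$ of these samples. Tests thus become cheaper at the scales where many arms have been tested. Yet the error probabilities of any one arm remain summable, because the budget is limited.

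The subroutine $\textsc{Scout}(N)$ opens a ledger with budget $N$ and gives all $k$ arms the index $+\infty$. It repeatedly requests a test of the arm with highest index, at that arm's next scale $1,2,\dots$, and replaces the index by the result. When a request is refused, it returns the arm whose requests have the largest total size, including the refused one.

Algorithm~\ref{alg:online} verifies the scout's candidate against the other arms, one at a time. Each arm receives the ledger's cheap tests during at most one epoch. An arm that survives them stays \emph{flagged} and receives conservative tests from then on. These are affordable because at most two flagged arms are ever active.

\begin{algorithm}[ht]
$S\leftarrow[k]$, with no arm flagged\;
\For{epochs $j=1,2,\dots$}{
$N\leftarrow2^j$,\quad $a_j\leftarrow\sqrt{N^{-1}\log(4j/\delta)}$,\quad $c\leftarrow\textsc{Scout}(N)$\;
Pull $c$ $N$ times, and let $L$ be $\hat Q^-_{a_j}$ of these samples\;
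Pull each flagged $i\in S\setminus\{c\}$ $N$ times, and remove it from $S$ if these samples have $\hat Q^+_{a_j}<L$\;
\If{$S\setminus\{c\}$ contains no flagged arm}{
Open a new ledger with budget $N$\;
\For{each $i\in S\setminus\{c\}$ in turn, until a request is refused}{
Flag $i$. Test it at scales $1,2,\dots$ until a result is below $L$, and in that case remove it from $S$\;
}
}
\lIf{$S\subseteq\{c\}$}{output $c$}
}
\caption{Exact identification against online adversaries.}\label{alg:online}
\end{algorithm}

\begin{theorem}\label{thm:online}
Let the instance have a margin vector $\gamma$, and let the adversary be online. With probability at least $1-\delta$, Algorithm~\ref{alg:online} outputs $i^*$ after at most
\[
O\Big(H(\gamma)\big(\logdel+\Ent(\gamma)\big)+\gmin^{-2}\log\log\frac{e^e}{\gmin}\Big)
\]
pulls. The same bound holds for $\E[T]$.
\end{theorem}
The proof is in Appendix~\ref{app:online}.

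\subsection{Instance-adaptive Algorithms for Prescient and Malicious Adversaries}
Algorithm~\ref{alg:prescient} uses weights fixed in advance. In each frame it pulls the $M$ arms with the highest upper bounds. This spreads every test over a window $M$ times longer than the test itself, which protects it against steering. Three stages with decreasing $M$ narrow the field to one arm. Let
\[
M_1=\max(2,\lfloor\log_2k\rfloor),\qquad M_2=\max(2,\lfloor\log_2M_1\rfloor),\qquad M_3=2.
\]

\begin{algorithm}[ht]
Give every arm the index $u_i=+\infty$ and the current scale $1$\;
\For{epochs $j=\lceil\log_2k\rceil,\lceil\log_2k\rceil+1,\dots$, with $N=2^j$}{
\For{stages $M=M_1,M_2,M_3$}{
Play $\lfloor N/M\rfloor$ frames, each on the $M$ arms with the highest current indices\;
Test $(i,r)$ is completed when arm $i$, at current scale $r$, has been in $n=\lceil64\cdot4^r(\ell_r+M^{-1}\log_+(N/4^r))\rceil$ frames of this stage. It returns $\hat Q^+_{2^{-r}}$ of these $n$ samples\;
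After that frame, lower $u_i$ to the result if it is smaller, and move arm $i$ to scale $r+1$. Abandon unfinished tests when the stage ends\;
}
Pull the arm $c$ with highest index $N$ times\;
Let $r$ be the largest scale with $4^r(\ell_r+\log k)\le N$. If $r$ exists and these $N$ samples have $\hat Q^-_{2^{-r}}>\max_{i\ne c}u_i$, output $c$\;
}
\caption{Exact identification with weights $w$. Under pull indexing, the result of test $(i,r)$ is computed instead from the first $\lceil4^r\ell_r\rceil$ pulls ever made of arm $i$, and the final check from the first $N$ pulls of $c$.}\label{alg:prescient}
\end{algorithm}

\begin{theorem}\label{thm:prescient}
Fix positive weights $w$. Let the instance have a margin vector $\gamma$, and let the adversary be prescient or malicious, under either indexing. With probability at least $1-\delta$, Algorithm~\ref{alg:prescient} outputs $i^*$ after at most
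\[
O\big(\Cost_w(\gamma)+\gmin^{-2}\log k\big)
\]
pulls. An interleaving of copies of the algorithm satisfies the same guarantee, and also has $\E[T]$ of this order.
\end{theorem}
The proof is in Appendix~\ref{app:prescient}.

\section{Finding the Best Median under Quantile Control}\label{sec:median}
We now recall the setting of \citet{ABM}. Write $m_1(F)$ for the median of $F$ and $m_2(F)$ for its median absolute deviation. For $\bar t\in(\eps',\half)$ and $B>0$, their class $\mathcal F_{\bar t,B}$ consists of the distributions with a unique median such that $|F(x)-F(y)|\ge|x-y|/(Bm_2(F))$ for all $x,y\in[Q_{L,F}(\half-\bar t),Q_{R,F}(\half+\bar t)]$. For $0\le u\le\bar t$, this implies
\begin{equation}\label{eq:quant}
m_1(F)-Bm_2(F)u\le Q_{L,F}(\half-u)\le Q_{R,F}(\half+u)\le m_1(F)+Bm_2(F)u.
\end{equation}
With $U_i=Bm_2(F_i)\eps'$, the effective gaps are $\tilde\Delta_i=(m_1(F_{i^*})-U_{i^*})-(m_1(F_i)+U_i)$.

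\subsection{Upper Bounds}
\begin{corollary}\label{cor:upper}
Let every $F_i$ lie in $\mathcal F_{\bar t,B}$ with $m_2(F_i)\le\bar m_2$, and put $\sigma=B\bar m_2$ and $\rho=\bar t-\eps'$. In (b) and (c), suppose that $\bar\Delta_i:=\min(\tilde\Delta_i/\sigma,\rho)$ is positive for all $i\ne i^*$, and let $\bar g$ be its smallest value. Each of the following succeeds with probability at least $1-\delta$, and each bound also holds in expectation.
\begin{enumerate}
\item[(a)] Against every adversary, $O(k(\sigma^2\alpha^{-2}+\rho^{-2})\logdel)$ pulls find an arm with $\tilde\Delta_{\hat I}\le\alpha$.
\item[(b)] Against online adversaries, $O(\Phi(\bar\Delta)+\bar g^{-2}\log\log(e^e/\bar g))$ pulls find $i^*$.
\item[(c)] Against prescient or malicious adversaries, $O(\Cost_w(\bar\Delta)+\bar g^{-2}\log k)$ pulls find $i^*$, for any weights $w$ chosen in advance.
\end{enumerate}
\end{corollary}
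\begin{proof}
For (a), apply Theorem~\ref{thm:pac} and \eqref{eq:quant} with $\beta=\min(\alpha/(2\sigma),\rho)$. For the rest, let $g=\min_{i\ne i^*}\tilde\Delta_i$ and $\theta=m_1(F_{i^*})-U_{i^*}-g/2$. Put $v_i=\min(\tilde\Delta_i/(4\sigma),\rho)$ for $i\neq i^*$, and $v_{i^*}=\min(g/(4\sigma),\rho)$. By \eqref{eq:quant},
\[
Q_{R,F_i}(\half+\eps'+v_i)<\theta<Q_{L,F_{i^*}}(\half-\eps'-v_{i^*})\qquad(i\ne i^*).
\]
By \eqref{eq:pi}, the numbers $\gamma_i=\bar\Delta_i/8$ and $\gamma_{i^*}=\bar g/8$ form a margin vector. Dividing by $8$ shifts every scale by three, and including the best arm at most doubles $\Cost_w$. Now apply Theorems~\ref{thm:online} and~\ref{thm:prescient}, with the weights shifted accordingly and made positive.
\end{proof}
The choice $w_r=1/(2r^2)$ in (c) gives the bound displayed in Contribution (ii). Since $\Phi\le\Cost_w$, both (b) and (c) improve on \eqref{eq:old}.

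\subsection{Lower Bounds}
In this subsection, $\eps\in(0,\frac1{15}]$. An algorithm need only be $\delta$-correct on instances with arms in $\mathcal F_{1/4,4}$, with $m_2\le1$, and with positive effective gaps. It may know $\eps$.

\begin{theorem}\label{thm:lb}
For each $\Delta\in(0,\frac15]^{k-1}$, there are such an instance with effective gaps $\Delta$, and an i.i.d.\ contamination of it, with the following properties. Let $g=\min_i\Delta_i$, and let $\bar T(\Delta)$ be the expected number of pulls of an algorithm on this instance, averaged over all labelings of the arms.
\begin{enumerate}
\item[(a)] If the algorithm is $\delta$-correct against oblivious adversaries, then $\bar T(\Delta)=\Omega(\Phi(\Delta))$.
\item[(b)] If it is $\delta$-correct against prescient adversaries, under either indexing, then also $\bar T(\Delta)=\Omega(g^{-2}\log k)$ whenever $\max_i\Delta_i\le3\eps$.
\item[(c)] If it is $\delta$-correct against pull-indexed prescient adversaries, then there are weights $w$, not depending on $\Delta$, such that $\bar T(\Delta)=\Omega(\Cost_w(\Delta))$ whenever $\max_i\Delta_i\le3\eps$. For $k=2$, correctness against oblivious adversaries suffices.
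\end{enumerate}
All three bounds also hold against malicious adversaries, with their effective gaps.
\end{theorem}

\begin{corollary}\label{cor:tight}
Let $\max_i\Delta_i\le3\eps$. The least value of $\bar T(\Delta)$ over $\delta$-correct algorithms is $\Theta(\Phi(\Delta))$ against oblivious adversaries. It is $\Theta(\Phi(\Delta)+g^{-2}\log k)$ against prescient or malicious adversaries, under either indexing.
\end{corollary}
\begin{proof}
On these instances $\bar\Delta=\Delta/4$. The upper bounds follow from Remark~\ref{rem:tailor} in Appendix~\ref{app:online}, and from Corollary~\ref{cor:upper}(c) with the minimizing weights.
\end{proof}

At least half of the scales $r\le R$ have $w_r\le2/R$. So part (c) with $k=2$ shows that the iterated logarithm in Theorem~\ref{thm:online} cannot be removed. For general $k$, it shows that a pull-indexed prescient adversary imposes this cost on every arm.

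For an example of the separation, fix $\eps$ and $\delta$. Let one gap be $\eps/\sqrt k$ and the others $\eps$. Algorithm~\ref{alg:online} uses $O(k\log\log k)$ pulls, which is also the order of the lil'UCB bound. Any algorithm that is correct against prescient adversaries needs $\Omega(k\log k)$.

\paragraph*{Proof Sketches.}
For (b), suppose that all arms are nearly tied. One of them will by chance look better by about $\sqrt{\log k/n}$ over its first $n$ entries. A prescient adversary knows which one, and lowers the other inferior arms to imitate the gaps $\Delta$. For (c), the adversary instead finds a scale at which the best arm is unlucky, and imitates an instance on which the learner is quick at that scale. Appendix~\ref{app:lb} gives the full proofs.

\section{Conclusion}\label{sec:conclusion}
A contaminating adversary who cannot see the future costs the learner nothing beyond the shrinking of the gaps. One who can see the future costs an additional $g^{-2}\log k$ pulls. We close with three questions that our results do not answer.
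\begin{itemize}
\item Under clock indexing, can a single algorithm attain $O(\Phi+g^{-2}(\log k+\log\log\frac1g))$ against prescient adversaries? Under pull indexing, Theorem~\ref{thm:lb}(c) rules this out.
\item Theorem~\ref{thm:pac} is optimal in the worst case, by the lower bound of \citet{ABM}. What is the instance-wise complexity of approximate identification when many of the intervals overlap?
\item Our lower bounds assume $\eps\le\frac1{15}$, and the prescient ones assume gaps at most $3\eps$. How does the cost of prescience depend on the arms whose gaps are much larger than $\eps$?
\end{itemize}

\appendix
\section{Proofs for the Instance-adaptive Algorithms}
Both proofs use the following estimate, which needs no independence.

\begin{lemma}\label{lem:sum}
Let $\Cost_w(\gamma)<\infty$. For $i\ne i^*$ and $r\ge1$, let $B_{i,r}$ be events with $\Prob(B_{i,r})\le\delta^{4^{r-r_i-1}/2}$ whenever $r\ge r_i+2$. Then each of the inequalities
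\[
W:=\sum_{i,r}4^r\ell_r\one_{B_{i,r}}\le C\,\Cost_w(\gamma),\qquad
V:=\sum_{i,r}16^r\one_{B_{i,r}}\le C\sum_i\gamma_i^{-4}
\]
holds with probability at least $1-\delta^2$.
\end{lemma}
\begin{proof}
Write $d=r-r_i$. Since $\hat w_r\ge2^{-|d|}w_{r_i}/3$ and $4^{r_i}<4\gamma_i^{-2}$,
\[
4^r\ell_r\le C\,4^d(1+|d|)\,\gamma_i^{-2}\log\frac1{\delta w_{r_i}}.
\]
So the terms of $W$ with $d\le1$ always sum to at most $C\,\Cost_w(\gamma)$. For $d\ge2$ we have $\Prob(B_{i,r})\le\delta^2\,10^{2-4^{d-1}/2}$, so the other terms have expected sum at most $C\delta^2\Cost_w(\gamma)$. Apply Markov's inequality. The proof for $V$ is the same, using $16^r\le16^{d+1}\gamma_i^{-4}$.
\end{proof}

\subsection{Online Adversaries}\label{app:online}
Consider a ledger in which the requests for each arm are at scales $1,2,\dots$ in turn. Call a request for $i\ne i^*$ at scale $r$ \emph{useful} if $r=1$, or if the test of $i$ at scale $r-1$ returned at least $\theta$.

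\begin{lemma}\label{lem:ledger}
Let the adversary be online, and condition on the past when the ledger opens.
\begin{enumerate}
\item[(a)] Give the $m$-th test at scale $r$ the \emph{share} $m4^r/N$. Given the past, a test of $i^*$ returns less than $\theta$ with probability at most $\delta^2$ times its share. The shares of the tests performed on $i^*$ always sum to at most $1$.
\item[(b)] If $N\ge C\Phi(\gamma)$, then with probability at least $1-\delta^2$ the useful requests, including a refused one, have total size at most $N/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $m_r$ be the final number of tests performed at scale $r$. Each uses at least $4^r$ pulls, so $\sum_rm_r4^r\le N$. Arm $i^*$ is tested at most once per scale, so its shares sum to at most $1$. By Lemma~\ref{lem:tails}(a), the error probability of a test is at most $(\delta m4^r/N)^2\le\delta^2m4^r/N$.

(b) Choose $w$ with $\Cost_w(\gamma)=\Phi(\gamma)$, and let $B_{i,r}$ be the event that a useful request is made for $i$ at scale $r$. If $r\ge r_i+2$, the preceding test had $2^{-(r-1)}\le\gamma_i/2$ and at least $4^{r-1}\logdel$ samples. By Lemma~\ref{lem:tails}(b), these events satisfy the hypothesis of Lemma~\ref{lem:sum}.

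The $h$-th useful request at scale $r$ has $m\ge h$. Its size is therefore at most
\[
1+4^r\Big(\logdel+\log\frac6{\hat w_r}+\log_+\frac{\hat w_rN}{6h4^r}\Big)
\le3\cdot4^r\ell_r+4^r\log_+\frac{\hat w_rN}{6h4^r}.
\]
For every $x>0$, we have $\sum_{h\ge1}\log_+(x/h)\le\int_0^x\log(x/y)\,dy=x$. Hence the total size is at most $3W+\sum_r\hat w_rN/6\le3W+N/6$, and Lemma~\ref{lem:sum} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
We call the second ledger of an epoch its \emph{verification} ledger.

\emph{Correctness.} A wrong output requires $i^*$ to be removed, which can happen only in an epoch with $c\ne i^*$. In that epoch, either $L\ge\theta$, or a test of $i^*$ returns less than $\theta$. By Lemma~\ref{lem:tails}(a), the probability that some epoch has $c\neq i^*$ and $L\ge\theta$, or has a conservative test of $i^*$ below $\theta$, is at most $\sum_j2(\delta/4j)^2\le\delta^2/4$.

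Only unflagged arms enter a verification ledger, and they are flagged on entry. So $i^*$ enters at most one verification ledger in the whole run, and its shares over all of them sum to at most $1$. By Lemma~\ref{lem:ledger}(a), these tests err with total probability at most $\delta^2$. The output is thus wrong with probability at most $2\delta^2$.

\emph{Cost of an epoch.} A verification ledger opens only when $S$ contains no flagged arm other than $c$, and it leaves at most one more flagged arm in $S$. So $S$ never contains more than two flagged arms, and an epoch uses at most $5N$ pulls.

\emph{Stopping.} Let $j_1$ be the least integer such that, for all $j\ge j_1$,
\begin{equation}\label{eq:good}
2^j\ge C\Phi(\gamma)\qquad\text{and}\qquad 2^j\ge4\gmin^{-2}\log(4j/\delta).
\end{equation}
Then $2^{j_1}$ is at most a constant times the bound in the theorem. Fix an epoch $j\ge j_1$ and condition on its past.

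Except with probability $\delta^2$, the index of $i^*$ in \textsc{Scout} stays at least $\theta$. In that case every request for another arm is useful. Except with a further probability $\delta^2$, those requests have total size at most $N/3$. All requests together have size more than $N$, so $c=i^*$.

Next, $a_j\le\gmin/2$ by \eqref{eq:good}. By Lemma~\ref{lem:tails}(b), except with probability $3\delta^2$, we have $L\ge\theta$ and every flagged arm other than $i^*$ is removed. The verification ledger then opens. All its requests are useful, because an arm advances only after a result of at least $L\ge\theta$. Except with probability $\delta^2$ no request is refused, and the algorithm stops.

Thus every epoch $j\ge j_1$ that is reached is the last with conditional probability at least $1-6\delta^2\ge\frac34$. With probability at least $1-8\delta^2\ge1-\delta$, the algorithm outputs $i^*$ within $10\cdot2^{j_1}$ pulls. Moreover, $\E[T]\le10\cdot2^{j_1}+5\sum_{s\ge1}2^{j_1+s}4^{-s}=15\cdot2^{j_1}$.
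\end{proof}

\begin{remark}\label{rem:tailor}
Replace $\log(4j/\delta)$ in $a_j$ by $\log(4(1+|j-j_0|)/\delta)$, for any fixed integer $j_0$. The term $\delta^2/4$ above at most doubles, so the algorithm remains $\delta$-correct on all instances with a margin vector. If $2^{j_0}$ is a suitable constant multiple of $\Phi(\gamma)$, then the modified \eqref{eq:good} holds for all $j\ge j_0$, and $\E[T]=O(\Phi(\gamma))$.
\end{remark}

\subsection{Prescient and Malicious Adversaries}\label{app:prescient}
Indices never increase, so an arm stays among the top $M$ until its own index changes. Hence every test occupies consecutive frames, and it is known at its start whether it will be completed. Each test $(i,r)$ is completed at most once. All stages and final checks occupy fixed sets of rounds.

\begin{lemma}\label{lem:window}
Let $v\ge1$. The probability that test $(i,r)$ is completed, and that the fraction of faithful samples among those it uses is at most $\half+\gamma_i-v2^{-r}$, is at most $e^{-2v^2\ell_r}$.
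\end{lemma}
\begin{proof}
Under pull indexing, this is Hoeffding's inequality for the first $\lceil4^r\ell_r\rceil$ entries of row $i$.

Under clock indexing, put $b=v2^{-r}/2$. A test completed in a stage with parameters $N$ and $M$ occupies a window of $L=Mn$ rounds, where $4^r\le L\le N$. Call a window of this length \emph{bad} if the fraction of faithful entries of row $i$ in it is at most $\half+\gamma_i-b$.

There are at most $N/L$ blocks of length $2L$ such that every window in the stage lies in one of them. A bad window forces some centered partial sum of the faithfulness indicators in its block to have absolute value at least $bL/2$. By Hoeffding's maximal inequality, this has probability at most $2e^{-b^2L/4}$ for each block. Since $b^2L/4\ge4v^2(\ell_r+\log(N/4^r))$, the stage contains a bad window with probability at most $2(4^r/N)e^{-4v^2\ell_r}$. Summing over the three stages of all epochs with $N\ge4^r$ gives at most $12e^{-4v^2\ell_r}$.

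Now condition on the table and on the run up to the start of the test. In each frame, the position of arm $i$ is uniform given the past. So the conditional probabilities that its samples are faithful average to the faithful fraction of the window. By the Azuma--Hoeffding inequality, the sample falls short of this fraction by $b$ or more with probability at most $e^{-2nb^2}\le e^{-4v^2\ell_r}$. Finally, $13e^{-4v^2\ell_r}\le e^{-2v^2\ell_r}$, because $\ell_r\ge\log10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prescient}]
Put $K=\Cost_w(\gamma)+\gmin^{-2}\log k$. Call an arm \emph{high} while its index is at least $\theta$.

\emph{Correctness.} By Lemma~\ref{lem:window} with $v=1$, arm $i^*$ stays high forever, except with probability $\sum_r(\delta\hat w_r)^2\le\delta^2$. If it does, a wrong output requires a final check of some $i\ne i^*$ with $\hat Q^-_{2^{-r}}\ge\theta$. For a given arm and epoch, the check would use a fixed set of $N$ entries, so this has probability at most $e^{-2N4^{-r}}$ by Lemma~\ref{lem:tails}(a). The epochs that use scale $r$ have $N\ge4^r(\ell_r+\log k)$, and so contribute at most $2(\delta\hat w_r/k)^2$ in total. Summing over $r$ and $i$ gives at most $\delta^2$. The output is thus wrong with probability at most $2\delta^2$.

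\emph{Stopping.} For $i\ne i^*$, let $B_{i,r}$ be the event that $r\le r_i+1$, or that test $(i,r-1)$ is at some time completed with a result of at least $\theta$. For $r\ge r_i+2$, apply Lemma~\ref{lem:window} to test $(i,r-1)$ with $v=2^{r-1}\gamma_i/2\ge1$. This verifies the hypothesis of Lemma~\ref{lem:sum}. Except with probability $2\delta^2$, we therefore have $W\le CK$ and $V\le CH(\gamma)\gmin^{-2}$. Assume this, and assume that $i^*$ stays high.

Consider the first epoch with $N\ge C_1K$, where $C_1$ is a large absolute constant. We claim that each of its stages ends with fewer than $M$ high arms. By induction, the stage starts with at most $m$ high arms, where $m=k$, $M_1$, $M_2$ for the three stages respectively. Suppose that $M$ arms are high at its end. Then every frame consists of high arms, at least $M/2$ of which are suboptimal. So high suboptimal arms receive at least $N/4$ pulls in the stage.

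On the other hand, each such pull belongs to a test $(i,r)$ for which $B_{i,r}$ holds, and each test is attempted at most once per stage. With $y=N/(2000m)$, we have
\[
\log_+\frac N{4^r}\le\log(2000m)+\log_+\frac y{4^r},\qquad \sum_r4^r\log_+\frac y{4^r}\le3y.
\]
Hence the number of these pulls is at most
\begin{equation}\label{eq:work}
65W+\frac{64}MW'\log(2000m)+\frac N{10},
\end{equation}
where $W'$ is the sum of $4^r\one_{B_{i,r}}$ over all $r$ and over the suboptimal arms that are high at the start of the stage. Note that $W'\le W$ and $W'\le2m\sqrt V$.

In the first two stages $\log(2000m)\le CM$, so the middle term of \eqref{eq:work} is at most $CW$. In the third stage $m\log(2000m)\le C\sqrt{\log k}$, so it is at most $C\sqrt{H(\gamma)\gmin^{-2}\log k}\le CK$. For $C_1$ large enough, \eqref{eq:work} is less than $N/4$. This contradiction proves the claim.

After the third stage only $i^*$ is high, so $c=i^*$. Since $N\ge C_1K$, the final check uses a scale $r\ge r_{i^*}+1$. By Lemma~\ref{lem:tails}(b), it gives $\hat Q^-_{2^{-r}}\ge\theta$ except with probability $\delta^2$, and then the algorithm stops. Each epoch uses at most $4N$ pulls. In total, the algorithm outputs $i^*$ within $CK$ pulls except with probability $5\delta^2$.

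\emph{Expected cost.} For $s\ge1$, run a copy with confidence parameter $2^{1-s}\delta$ in the rounds $t\equiv2^{s-1}\pmod{2^s}$, and return the first output. Under clock indexing, each copy reads a fixed set of columns, which is a table of the same kind. Under pull indexing, all copies compute their statistics from the first pulls of each arm. So the analysis above applies to every copy. Copy $s$ stops by round $Cs2^sK$, except with probability $5\cdot4^{1-s}\delta^2$. Summing over $s$ gives $\E[T]=O(K)$. The probability that the first copy fails or that a later copy errs is at most $5\delta^2+\sum_{s\ge2}2\cdot4^{1-s}\delta^2\le\delta$.
\end{proof}

\section{Proofs for Lower Bounds}\label{app:lb}

\subsection{The Instances}
For $|\mu|<\half$, let $P_\mu$ have density $\frac14$ on $[-\frac32,\frac32]$ and atoms of mass $\frac14(\half\pm\mu)$ at $\pm2$. Its median is $\mu$. For $|\mu|,|\nu|\le\frac15$,
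\begin{equation}\label{eq:kl}
\mathrm{KL}(P_\mu,P_\nu)\le\chi^2(P_\mu,P_\nu)=\frac{(\mu-\nu)^2}{1-4\nu^2}\le2(\mu-\nu)^2.
\end{equation}
For $|\mu|\le\frac15$, both atoms have mass at least $\eps$. Writing $\delta_x$ for a point mass, we define two true distributions $F^\pm_\mu$.
\begin{itemize}
\item In the uncoupled case, let $F^\pm_\mu=(P_\mu-\eps\delta_{\mp2})/(1-\eps)$. It has median $\mu\pm2\eps$ and $m_2=1-\eps$, so $U=2\eps$ when $B=4$.
\item In the coupled case, let $F^\pm_\mu=P_{\mu\pm4\eps}$, and let $D=1$ on a part of mass $\eps$ of the atom at $\pm2$. It has median $\mu\pm4\eps$ and $m_2=1$, so $U=4\eps$ when $B=4$.
\end{itemize}
In both cases, the quartiles and the interval $[m_1-m_2,m_1+m_2]$ lie in the flat part, where the density is $1/(4m_2)$. Hence $F^\pm_\mu\in\mathcal F_{1/4,4}$. Moreover, $m_1(F^\pm_\mu)\mp U=\mu$.

In both cases, the uncontaminated pulls of $F^\pm_\mu$ contribute the measure $P_\mu-\eps\delta_{\mp2}$. Setting $Z=\mp2$ therefore displays $P_\mu$. By choosing $Z\in\{-2,2\}$ at random, the adversary can also make $F^-_\mu$ display any $P_\nu$ with $\nu\in[\mu-4\eps,\mu]$ and $|\nu|\le\frac15$.

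Let $\mu\in[-\frac15,\frac15]^k$ have a unique maximum at $i^*$. Give arm $i^*$ the distribution $F^+_{\mu_{i^*}}$, give the other arms $F^-_{\mu_i}$, take all pulls independent, and display $P_{\mu_i}$ on each arm. The effective gaps are $\mu_{i^*}-\mu_i$. We write $\Prob_\mu$ for the law of the run. The instance in Theorem~\ref{thm:lb} has $\mu_{i^*}=0$ and $\mu_i=-\Delta_i$.

\subsection{Two Tools}
We let the algorithm begin by permuting the labels at random. It remains $\delta$-correct, it treats all labelings alike, and $\E_\mu[T]=\bar T(\Delta)$, which we may assume finite. Let $T_i$ be the number of pulls of arm $i$.

For any two laws and any event with probabilities $p$ and $q$ under them, data processing gives
\begin{equation}\label{eq:change}
p\log(1/q)\le\mathrm{KL}+\log2,
\end{equation}
where KL is the divergence of the first law from the second. For events determined by the run, Lemma~1 of \citet{KCG} and \eqref{eq:kl} allow us to replace KL by $2\sum_i\E_\mu[T_i](\mu_i-\nu_i)^2$ when comparing $\Prob_\mu$ with $\Prob_\nu$. Raising $\mu_i$ from $-\Delta_i$ to $\Delta_i$ and using the event $\{\hat I=i^*\}$, we obtain
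\begin{equation}\label{eq:basic}
\Delta_i^2\,\E_\mu[T_i]\ge\tfrac1{16}\logdel\ge\tfrac18.
\end{equation}

\begin{lemma}\label{lem:kraft}
Let $a_r\in[\frac18,\infty]$ and $K\ge1$. Suppose that for every $A\ge1$, at most $e^{KA}$ of the $a_r$ are at most $A$. Then $w_r=e^{-32Ka_r}$ satisfies $\sum_rw_r\le1$.
\end{lemma}
\begin{proof}
The $m$-th smallest value $a$ satisfies $m\le e^{K\max(a,1)}\le e^{8Ka}$. So $e^{-32Ka}\le e^{-2}m^{-2}$.
\end{proof}
If $\Delta_i^2\E_\mu[T_i]\ge a_{r(\Delta_i)}$ for all $i\neq i^*$, then this lemma and \eqref{eq:basic} give $\E_\mu[T]=\Omega(\Cost_w(\Delta))$. Thus parts (a) and (c) reduce to counting the scales at which the algorithm is quick.

\subsection{Oblivious Adversaries}
\begin{proof}[Proof of Theorem~\ref{thm:lb}(a)]
Let $a_r$ be the minimum of $\Delta_i^2\E_\mu[T_i]$ over the arms whose gap has scale $r$, or $\infty$ if there are none. Fix $A\ge1$. Let $R$ contain one minimizing arm for each scale with $a_r\le A$, and suppose $R$ is not empty.

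Let $i\in R$. Raising $\mu_i$ to $\Delta_i$ changes the law of the first $\lfloor\Delta_i^{-2}/400\rfloor$ samples of arm $i$ by at most $0.1$ in total variation, by Pinsker's inequality. So $\Prob_\mu(\hat I=i^*,\,\Delta_i^2T_i\le\frac1{400})\le\delta+0.1$. Together with correctness and Markov's inequality, this gives
\begin{equation}\label{eq:range}
\Prob_\mu\big(\hat I=i^*,\ \tfrac1{400}<\Delta_i^2T_i\le10A\big)\ge0.6.
\end{equation}

Let $j\in R$ have the largest gap, and obtain $\nu$ from $\mu$ by raising coordinate $j$ to $g$. For $i\in R$, obtain $\mu^i$ from $\mu$ by swapping coordinates $i$ and $j$, and let
\[
E_i=\big\{\hat I=i^*,\ \tfrac1{400}<\Delta_i^2T_j\le10A\big\}.
\]
By symmetry and \eqref{eq:range}, $\Prob_{\mu^i}(E_i)\ge0.6$. The vectors $\mu^i$ and $\nu$ differ by at most $2\Delta_i$ in coordinate $j$, which is pulled at most $A\Delta_i^{-2}$ times in expectation under $\mu^i$. If $i\ne j$, they also differ by at most $\Delta_j$ in coordinate $i$, which is pulled at most $A\Delta_j^{-2}$ times in expectation. The divergence is thus at most $10A$, and \eqref{eq:change} gives $\Prob_\nu(E_i)\ge e^{-18A}$.

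Each $E_i$ is an error under $\nu$. The gaps in $R$ have distinct scales, so any outcome lies in at most $\log_4(4000A)+2\le9A$ of these events. Therefore $|R|e^{-18A}\le9A\delta$, and $|R|\le e^{19A}$. Lemma~\ref{lem:kraft} now gives $\E_\mu[T]=\Omega(\Cost_w(\Delta))=\Omega(\Phi(\Delta))$.
\end{proof}

\subsection{Prescient and Malicious Adversaries}
\begin{proof}[Proof of Theorem~\ref{thm:lb}(b)]
For $k<1000$ the bound follows from \eqref{eq:basic}, so let $k\ge1000$. Put $n=\lfloor\frac14g^{-2}\log k\rfloor$. Choose $h\in(0,g)$ so small that $P_{h-g}^{\otimes n}$ and $P_{-g}^{\otimes n}$ are within $0.1$ in total variation.

Consider the true instance in which arm $1$ has distribution $F^+_{h-g}$ and all other arms have $F^-_{-g}$, with independent rows. Arm $1$ is the best, and the effective gaps equal $h$. The adversary displays $P_{h-g}$ on arm $1$. For $j\ge2$, let $x_j$ be row $j$ with all contaminated entries set to $2$, so that $x_j$ is i.i.d.\ from $P_{-g}$. Let $\Lambda_j$ be the likelihood ratio of $P_0^{\otimes n}$ to $P_{-g}^{\otimes n}$ at its first $n$ entries.

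The adversary draws $J\in\{2,\dots,k\}$ with probability proportional to $\Lambda_J$, and displays $x_J$ on arm $J$. Remove one copy of $g$ from the list of gaps, and assign the remaining $k-2$ gaps to the arms other than $1$ and $J$, in order of label. On each of these arms, the adversary resets the contaminated entries at random, using the rule that turns $P_{-g}$ into $P_{-\Delta_i}$ for the assigned gap $\Delta_i$. This is possible because $g\le\Delta_i\le3\eps$.

The joint law of $J$ and the underlying rows has density $\Lambda_J/\sum_j\Lambda_j$. Compare it with the \emph{planted} law, which has density $\Lambda_J/(k-1)$. By \eqref{eq:kl}, $\E[\Lambda_j^2]\le(1+2g^2)^n\le\sqrt k$. So their total variation distance is
\[
\frac12\,\E\Big|1-\frac1{k-1}\sum_{j\ge2}\Lambda_j\Big|\le\frac12\sqrt{\frac{\sqrt k}{k-1}}\le0.1.
\]
Under the planted law and given $J$, the first $n$ displayed columns are those of a relabeling of $\mu$ with best arm $J$, except that arm $1$ shows $P_{h-g}$ in place of $P_{-g}$. Under either indexing, the event $\{T\le n,\hat I=J\}$ depends on the table only through these columns. It is an error on the true instance, so
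\[
\delta\ge\Prob_\mu(T\le n,\ \hat I=i^*)-0.2.
\]
Hence $\Prob_\mu(T\le n)\le0.2+2\delta\le0.4$, and $\E_\mu[T]\ge0.6n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(c)]
Let $a_r$ be the infimum of $\mu_1^2\E_\mu[T_1]$ over all $\mu\in[-3\eps,0]^k$ that have a unique maximum, equal to $0$, and that have $\mu_1<0$ with $r(-\mu_1)=r$. The numbers $a_r$ depend only on the algorithm. By symmetry, the same lower bound applies to every label. So it suffices to verify the hypothesis of Lemma~\ref{lem:kraft}.

Fix $A\ge1$ and a finite non-empty set $R$ of scales with $a_r\le A$. Choose $m\ge|R|/(10A)$ of them, in increasing order, any two of which differ by at least $9A$. For the $s$-th of these, take a vector $\mu^s$ as above such that $d_s=-\mu^s_1$ has that scale and $d_s^2\E_{\mu^s}[T_1]\le2A$. Put $n_s=\lfloor40Ad_s^{-2}\rfloor$. These numbers increase with $s$, and the spacing of the scales gives $n_{s-1}d_s^2\le\frac1{400}$.

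For a sequence $x$, let $f_s(x)$ be the probability that the algorithm outputs an arm other than $1$ after at most $n_s$ pulls of arm $1$, when row $1$ displays $x$ and the other rows are i.i.d.\ as under $\mu^s$. Under pull indexing, $f_s$ depends only on the first $n_s$ entries of $x$. Let $E_s=\{x:f_s(x)\ge\half\}$, and let $Q_s$ be the law of an i.i.d.\ sequence from $P_{-d_s}$. Correctness and Markov's inequality give $\E_{Q_s}[f_s]\ge0.85$, so $Q_s(E_s)\ge0.7$.

Consider the true instance in which arm $1$ has distribution $F^+_{d_m}$ and all other arms have $F^-_0$, with independent rows. The adversary displays on arm $1$ an i.i.d.\ sequence $x$ from $P_{d_m}$, whose law we call $Q$. It then finds the first $s$ with $x\in E_s$, taking $s=1$ if there is none, and displays $P_{\mu^s_j}$ on each arm $j\ne1$. Arm $1$ is the best, so correctness gives $Q(\bigcup_sE_s)\le2\delta\le0.2$.

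The event $G_s=\bigcup_{s'<s}E_{s'}$ depends on only $n_{s-1}$ entries. By Pinsker's inequality, $Q_s(G_s)\le Q(G_s)+2d_s\sqrt{n_{s-1}}\le0.3$. Hence $Q_s(E_s\setminus G_s)\ge0.4$. On the first $n_s$ entries, the divergence of $Q_s$ from $Q$ is at most $8d_s^2n_s\le320A$. So \eqref{eq:change} gives $Q(E_s\setminus G_s)\ge e^{-802A}$. These events are disjoint, so $m\le0.2e^{802A}$ and $|R|\le e^{803A}$, as required.

When $k=2$, every $\mu^s$ has $\mu^s_2=0$. The adversary then has no need to look at $x$, and its contamination is i.i.d.
\end{proof}

\end{document}
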